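# Bistability of nonlinear modes in photonic kagome nanoribbons and in wide ribbons of any periodic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonlinear (Kerr) kagome ribbons of every width $w\ge2$ are bistable: at a critical power the ground state jumps between two stable modes with different propagation constants. Earlier numerical work found bistability only for $w=3$. We also prove the conjecture that the effect is generic. It occurs in all sufficiently wide ribbons of any two-dimensional periodic array with nonnegative couplings, whatever the edges. As $w$ grows, the bistable range comes to cover every power between the excitation threshold and the Townes power, and the switching power approaches the threshold from below as $w^{-2}$.

---

The kagome lattice originated in statistical mechanics [1] and is now a standard geometry for waveguide arrays, where it supports gap solitons, vortices and flat-band solitons [2]. Localization in such arrays depends on dimension: a chain carries solitons of arbitrarily small power, while a planar array has an excitation threshold [3,4]. Ribbons lie between the two cases. Molina and Kivshar found numerically that their finite width can make solitons bistable in the honeycomb lattice [5]. For kagome ribbons, Molina [6] reported a bistable power curve at width $w=3$, and curves of two-dimensional type that miss the band edge at $w=2$ and $w\ge4$. He conjectured that this bistability is generic in finite two-dimensional lattices.

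The closest rigorous results concern other settings. Dovetta proved nonuniqueness of ground states on metric graphs, including a ladder, for nonlinearities close to the quintic one [7]. He and Ji obtained several stationary states of equal power on $\mathbb Z^d$ [8]. For unbounded lattices, Kevrekidis and Yang computed the power curves numerically, and formally derived a negative slope at the band edge of the square and triangular lattices [9]. Here we prove bistability for all kagome ribbons except the narrowest, and we prove the conjecture of Ref. [6].

Consider a connected two-dimensional periodic array with finitely many guides per cell. The modal amplitudes obey

$$i\frac{dE_n}{dz}+\sum_m V_{nm}E_m+\gamma_n|E_n|^2E_n=0. \tag{1}$$

The matrix $V$ is real, symmetric, periodic and of finite range, with $V_{nm}\ge0$ for $n\ne m$. The coefficients $\gamma_n>0$ are periodic. Label the cells by $(\ell_1,\ell_2)\in\mathbb Z^2$, in any basis. A *ribbon of width $w$* is a set of guides that is periodic in $\ell_1$, contains the cells $1\le\ell_2\le w$, and lies within $-r\le\ell_2\le w+r$ for a fixed $r$. The field vanishes outside it.

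In the kagome case $\gamma_n=1$ and $V$ is the adjacency matrix. The ribbon has $w$ rows of hexagons, formed by $w+1$ straight lines of guides and $w$ rows of bridging guides. For $w=1$ this is the chain of Ref. [6], with five guides per cell.

Stationary modes $E_n=u_ne^{i\beta z}$ satisfy

$$\beta u_n=(Vu)_n+\gamma_n|u_n|^2u_n. \tag{2}$$

We write

$$P=\sum|u_n|^2,\qquad K=\langle u,Vu\rangle,\qquad N=\sum\gamma_n|u_n|^4,\qquad H=-K-\tfrac12N,$$

and $Q_\beta=\beta P-K$. Equation (1) conserves $P$ and $H$, and every stationary mode satisfies

$$Q_\beta=N,\qquad \beta P=\tfrac12N-H. \tag{3}$$

A *ground state* minimizes $H$ at fixed $P$. The *fundamental mode* at given $\beta$ is a solution of Eq. (2) that minimizes $S_\beta=Q_\beta^2/N$. A family of modes is *stable* if every solution that starts sufficiently close to it in $\ell^2$ stays close to it for all $z$.

**Theorem 1.** *Consider the kagome ribbon of width $w$.*

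*(i) For every $w\ge1$, ground states exist at every power. As $P\to0$, their propagation constant tends to the band edge*
$$\lambda_w=1+\sqrt{5+4\cos\frac{\pi}{w+1}}.$$

*(ii) For every $w\ge2$, no ground state has $\beta=4.6$. At some power $P_c$ there are two ground states, with $\beta_-<4.6<\beta_+$. Two stable families with different propagation constants coexist at every power in an interval $[P_c,P_c+\delta)$, and the power of the fundamental mode is not monotone in $\beta$.*

For a general lattice, let $\lambda$ be the top of the spectrum of the infinite array and put $D=Q_\lambda$. The excitation threshold [4] is

$$P_*=\inf_{u\neq 0}\frac{2P(u)D(u)}{N(u)},$$

taken over the infinite array. Let $P_T$ be the Townes power of the band edge, given by Eq. (11) below. For the kagome lattice $P_T\approx10.13$.

**Theorem 2.** *On every such lattice, $0<P_*<P_T$. Given $P_1\in(P_*,P_T)$, there are constants $\eta,c,C>0$ such that the following holds on every ribbon of sufficiently large width $w$.*

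*(i) For each $P\le P_1$ there is a stable family of broad modes, with $N\le CPw^{-2}$ and $|\beta-\lambda|\le Cw^{-2}$.*

*(ii) There is a power $P_c$, with*
$$cw^{-2}\le P_*-P_c\le Cw^{-2},$$
*such that the ground states are broad for $P<P_c$. They are narrow, with $N>\eta$ and $\beta\ge\lambda+c$, for $P_c<P\le P_1$. Both types occur at $P_c$.*

*The ribbon is therefore bistable throughout $[P_c,P_1]$. The same holds for finite samples of diameter $O(w)$ that contain a $w\times w$ block of cells.*

The decimals in the proofs are values of explicit formulas. No simulation is used.

*Ground states*: We begin with a version of the Cazenave–Lions argument [10] that also produces local minimizers. Let $\lambda_\Omega$ be the top of the spectrum of a ribbon $\Omega$.

**Lemma 1.** *Let $P>0$, $0<\eta\le\infty$, and*
$$e=\inf\{H(u):P(u)=P,\ N(u)\le\eta\}.$$
*If $\eta<\infty$, assume there is $e'>e/P$ such that $H(u)/P(u)\ge e'$ whenever $P(u)\le P$ and $N(u)=\eta$. Then minimizing sequences are precompact up to translations along $\Omega$. The minimizers solve Eq. (2), have $N<\eta$ and $\beta>\lambda_\Omega$, and form a stable family.*

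*Proof.* By the Perron–Frobenius theorem, $\lambda_\Omega$ has a nonnegative periodic eigenvector. Multiply it by a smooth envelope of length $1/\varepsilon$ and normalize the power to $P$. Then $K=\lambda_\Omega P-O(\varepsilon^2)$, while $N$ is of exact order $\varepsilon$. Hence $e<-\lambda_\Omega P$.

Along a minimizing sequence $u_j$, it follows that $N$, and with it the peak amplitude, stays away from zero. After translations, a subsequence converges weakly to some $u\ne0$.

Let $v\ne0$ have $P(v)\le P$ and $N(v)\le\eta$. The ratio $H(xv)/P(xv)$ decreases strictly with $x>0$. Increase $x$ from $1$ until the power reaches $P$ or $N$ reaches $\eta$. This shows that
$$H(v)/P(v)\ge e/P,$$
with strict inequality if $P(v)<P$.

The functionals $P$, $K$ and $N$ split between $u$ and $u_j-u$ up to $o(1)$, the last by the Brezis–Lieb lemma [11]. Applying the inequality above to $u_j-u$ gives $e\ge H(u)+[P-P(u)]e/P$. Its strict form for $u$ then forces $P(u)=P$, so the convergence is strong.

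The hypothesis excludes $N(u)=\eta$. Thus $u$ solves Eq. (2), and Eq. (3) gives $\beta>\lambda_\Omega$.

If stability failed, solutions starting ever closer to the minimizers would reach a fixed small distance from them. By conservation of $P$ and $H$, those states, once normalized, would form a minimizing sequence. This contradicts precompactness. ∎

With $\eta=\infty$ we obtain ground states at every power. Each one maximizes
$$\frac{K}{P}+\frac P2 I,\qquad I=\frac N{P^2},$$
where $K/P$ and $I$ do not depend on normalization. The maximum is continuous and strictly increasing in $P$. Adding the comparison inequalities for two powers shows that $I$ is nondecreasing in $P$. By Eq. (3), both $N$ and $\beta$ increase strictly with $P$ along ground states. By Lemma 1, ground states with powers $P_j\to P>0$ converge, up to translations and a subsequence, to a ground state of power $P$.

For the kagome ribbon put $\theta=\pi/(w+1)$. Assign the amplitude $\sin(j+\frac12)\theta$ to line $j=0,\dots,w$, and $(4/\lambda_w)\cos(\theta/2)\sin j\theta$ to the bridging guides between lines $j-1$ and $j$. This is a positive periodic eigenvector with eigenvalue $\lambda_w$, so $\lambda_w$ is the band edge. Ground states satisfy $\lambda_w<\beta\le\lambda_w+P$, which proves Theorem 1(i).

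*A forbidden propagation constant*: Put $\mu=4.6$, and suppose that a kagome ribbon has a ground state $u$ with $\beta=\mu$. Replacing $u$ by $|u|$, we may assume $u\ge0$. In this part $P$ and $N$ without an argument refer to $u$.

Compare $u$ with the multiple of a trial state $v$ that has the same power. For every $\beta$,

$$N+2(\beta-\mu)P=2[H(u)+\beta P]\le\max_x\,[2xQ_\beta(v)-x^2N(v)]=S_\beta(v). \tag{4}$$

This is the known duality between energy and action ground states [12]. Two trial states with $\beta_1<\mu<\beta_2$ eliminate $P$:

$$N\le\frac{(\beta_2-\mu)S_{\beta_1}(v_1)+(\mu-\beta_1)S_{\beta_2}(v_2)}{\beta_2-\beta_1}. \tag{5}$$

Comparison with a single excited guide gives $N\le2\mu P-P^2$. Since also $N=Q_\mu(u)\ge(\mu-4)P$, we have $P\le8.6$.

The next lemma will contradict these upper bounds. Let $o$ be the brightest guide and $t=u_o^2$. Let $h\in\ell^2$ be the Green function of the ribbon, normalized by $(\mu-V)h=\sigma\delta_o$ and $h_o=1$.

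**Lemma 2.** *Suppose that $\sum_n h_n^2v_n^2\le\Lambda Q_\mu(v)$ for all real $v$ with $v_o=0$. Then*

$$t(\sigma-t)^2\le\Lambda\,(N+\mu t-2t^2)(N-t^2), \tag{6}$$

*and both brackets on the right are nonnegative.*

*Proof.* Pairing Eq. (2) with $h$ gives
$$\sqrt t\,(\sigma-t)=\sum_{n\ne o}h_nu_n^3.$$
Let $v$ be $u$ with its value at $o$ set to zero. By the Cauchy–Schwarz inequality, the square of the sum is at most $\Lambda Q_\mu(v)N(v)$. Here $N(v)=N-t^2$. Equation (2) at $o$, together with $Q_\mu(u)=N$, gives $Q_\mu(v)=N+\mu t-2t^2$. ∎

To estimate $\sigma$ and $\Lambda$, wrap the lattice on a finite torus, or the ribbon on a finite ring. Let $G$ be the Green function of $\beta-V$ there, for some $\beta>4$. Let $\chi$ be the periodic extension of $G(\cdot,o)/G(o,o)$. Then $\chi>0$, $\chi_o=1$ and $(\beta-V)\chi\ge0$. We use $\chi$ in two ways.

First take $\beta=\mu$. The maximum principle gives $h\le\chi$, and therefore
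$$\sigma=\mu-\sum_{n\sim o}h_n\ge1/G(o,o).$$
It also shows that, among guides at least two bonds from $o$, the largest value of $h$ occurs exactly two bonds from $o$.

Next take $\beta<\mu$. For $v_o=0$, the standard ground-state representation of $Q_\beta$ gives

$$Q_\mu(v)\ge(\mu-\beta)P(v)+\sum_{n\sim o}\frac{v_n^2}{\chi_n}+\sum_{nm}\chi_n\chi_m\Big(\frac{v_n}{\chi_n}-\frac{v_m}{\chi_m}\Big)^2. \tag{7}$$

The last sum runs over the bonds that do not contain $o$.

Bounds valid for every width come from the kagome torus of $6\times6$ cells. Its bands are $-2$ and $1\pm\sqrt\epsilon$, with $\epsilon=|1+e^{ik_1}+e^{ik_2}|^2$. The values $\epsilon=9,7,4,3,1,0$ have multiplicities $\nu_\epsilon=1,6,6,6,15,2$. Thus

$$G(o,o)=\frac13\Big[\frac1{\beta+2}+\frac{\beta-1}{18}\sum_\epsilon\frac{\nu_\epsilon}{(\beta-1)^2-\epsilon}\Big].$$

By symmetry, the four neighbors of $o$ share the value $\chi_1=[\beta-1/G(o,o)]/4$.

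At $\beta=\mu$ we find $1/G(o,o)=3.19328$ and $\chi_1=0.35168$. Each neighbor of $o$ forms a triangle with two guides at distance two, whose values satisfy
$$\chi'+\chi''=3.6\chi_1-1=0.26605.$$
Consider the guide with value $\chi'$. Its two remaining neighbors are adjacent to each other, so their equations show that their values add up to at least $\chi'/1.8$. Its own equation then gives
$$(5.6-1/1.8)\chi'\ge\chi_1+\chi'+\chi''.$$
Hence $\chi'>0.1224$, and likewise $\chi''>0.1224$. Both are therefore below $0.144$.

At $\beta=4.18$ we find $\chi_1=0.47222$. In Eq. (7), the coefficient of $v_n^2$ from the first two terms exceeds $2.53>20(0.3517)^2$ on the neighbors of $o$. Elsewhere it is $0.42>20(0.144)^2$. For every width and every position of $o$ we may thus take

$$\sigma\ge3.193,\qquad\Lambda=0.05. \tag{8}$$

*Width $w=2$*: Let $a_n$ be the guides of the central line. Let $b_n$ be the bridging guides, above that line for even $n$ and below it for odd $n$. Let $c_n,d_n$ be the two outer guides attached to $b_n$. The bonds are

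$$a_na_{n+1},\quad b_na_n,\quad b_na_{n+1},\quad b_nc_n,\quad b_nd_n,\quad c_nd_n,\quad d_nc_{n+2}.$$

The graph is invariant under $n\to n+1$, and under the inversion $a_n\leftrightarrow a_{-n}$, $b_n\leftrightarrow b_{-1-n}$, $c_n\leftrightarrow d_{-1-n}$. For an inversion-symmetric state, with amplitudes named after their guides,

$$K=4c_0c_1+4\sum_{n\ge0}\big[a_na_{n+1}+b_n(a_n+a_{n+1}+c_n+d_n)+c_nd_n+d_nc_{n+2}\big].$$

We use two such states. Their amplitudes are listed from $n=0$ and continue with zeros.

| | $v_1$ | $v_2$ |
|---|---|---|
| $a_n$ | 121, 83, 43, 22, 11, 6, 3, 2, 1 | 100, 33, 11, 3, 1 |
| $b_n$ | 77, 43, 23, 12, 6, 3, 2, 1 | 33, 11, 4, 1 |
| $c_n$ | 33, 23, 16, 9, 5, 2, 1, 1 | 10, 5, 3, 1 |
| $d_n$ | 31, 18, 11, 6, 3, 1, 1 | 9, 3, 1 |
| $P$ | 57307 | 15346 |
| $K$ | 195112 | 38208 |
| $N$ | 399527371 | 104837626 |

These give $S_{4.1}(v_1)<3.9741$ and $S_5(v_2)<14.1547$. By Eq. (5), $N<9.63$.

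For this width we need sharper constants than Eq. (8). Identify $n$ modulo $12$, take the Fourier transform in $n$, and eliminate $c$ and $d$. With $s=2\cos k$, define

$$\tau=\beta-\frac{2\beta+s^2}{\beta^2-s^2},\qquad\Delta=(\beta-s)\tau-2-s.$$

Then

$$G(a_n,a_0)=\Big\langle\frac{\tau\cos nk}{\Delta}\Big\rangle,\qquad G(b_0,b_0)=\Big\langle\frac{\beta-s}{\Delta}\Big\rangle,$$

where the average is over $k=\pi j/6$, $j=0,\dots,11$. The values of $\Delta$ are:

| $s$ | $2$ | $\sqrt3$ | $1$ | $0$ | $-1$ | $-\sqrt3$ | $-2$ |
|---|---|---|---|---|---|---|---|
| $\beta=4.6$ | 5.96000 | 7.53381 | 11.73857 | 17.16000 | 21.92667 | 24.60558 | 25.28308 |
| $\beta=4.23$ | 3.43290 | 4.91212 | 8.85410 | 13.89290 | 18.19411 | 20.36376 | 20.76546 |

If $o$ is a bridging guide, then $\sigma\ge1/G(b_0,b_0)>3.302$. If $o$ is an outer guide, it has only three neighbors, so $\sigma\ge4.6-3(0.3517)>3.302$. In both cases we keep $\Lambda=0.05$.

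Now let $o=a_0$. At $\beta=\mu$ we find
$$1/G(o,o)=3.23206,\qquad\chi(a_1)=0.34472,\qquad\chi(a_2)=0.12238.$$
The equations at $a_0$, $a_1$ and $b_0$ then give
$$\chi(b_0)=0.33925,\qquad\chi(b_1)=0.12408,\qquad\chi(c_0)+\chi(d_0)=0.2158.$$
By the equations at $c_0$ and $d_0$, each of the last two values exceeds $(0.3392+0.2158)/5.6>0.099$. Hence $h\le0.1241$ beyond the neighbors of $o$.

At $\beta=4.23$ we find $\chi(a_1)=0.41883$ and $\chi(b_0)=0.40684$. In Eq. (7), keep only the bond $a_1b_0$ and its image in the last sum, and subtract $\sum h_n^2v_n^2/0.0421$. Beyond the neighbors of $o$ the remainder is nonnegative, because $0.1241^2/0.0421<0.37$. On each of the two retained bonds, with amplitudes $x$ on the central line and $y$ on the bridging guide, the remainder is at least
$$0.90x^2-2xy+1.12y^2\ge0.$$
On the central line we may therefore take $\sigma\ge3.232$ and $\Lambda=0.0421$.

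*Widths $w\ge3$*: All these ribbons contain the one of width three. On its seven successive rows take
$$v_1=(5,10,14,15,14,10,5)\,e^{-x^2/18},$$
where $x$ is the longitudinal coordinate in units of the guide spacing. By Poisson summation, the lattice sums differ from the corresponding Gaussian integrals by relative errors below $4\times10^{-5}$ for $N$, and below $10^{-9}$ for $P$ and $K$. The integrals give

$$\frac KP=\frac{2\,(884e^{-1/36}+1600e^{-1/144})}{1309},\qquad\frac N{P^2}=\frac{226789}{1309^2}\,\frac{\sqrt{2/\pi}}3.$$

Thus $K/P>3.7413$ and $N/P^2>0.03519$ for $v_1$, so $S_{3.95}(v_1)<1.238$.

Let $v_2$ equal $15$ on a guide of an inner line, $4$ on its four neighbors, and $1$ on the eight guides at distance two. It has $P=297$, $K=616$ and $N=51657$, so $S_{5.6}(v_2)<21.23$. By Eq. (5), the supposed ground state has $N<9.12$.

*Bistability*: We now show that Eq. (6) fails in every case. Note that $t\le\sqrt N<3.11<\sigma$. We may therefore replace $\sigma$ by its lower bound and $N$ by any upper bound.

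If $t\le1.05$, use $N\le tP\le8.6t$ and Eq. (8). Then Eq. (6) implies
$$(3.193-t)^2\le0.05\,t(13.2-2t)(8.6-t).$$
The left side exceeds $4.59$. The right side increases on this interval and stays below $4.41$, a contradiction.

For $1.05\le t\le3.11$, write the left side of Eq. (6) minus its right side as

$$f_0+f_1x+x^2(f_2+f_3x-2\Lambda x^2),\qquad x=t-t_0. \tag{9}$$

The bracket is concave. Evaluating it at the two endpoints gives the lower bound $B$ in the table.

| Case | $\sigma$ | $\Lambda$ | $N$ | $t_0$ | $f_0$ | $f_1$ | $f_2$ | $f_3$ | $B$ |
|---|---|---|---|---|---|---|---|---|---|
| $w=2$, central line | 3.232 | 0.0421 | 9.63 | 2.87 | 0.0032 | −0.0068 | 0.8684 | 0.227 | 0.17 |
| $w=2$, other guides | 3.302 | 0.05 | 9.63 | 2.9 | 0.0935 | 0.0405 | 0.4955 | 0.07 | 0.02 |
| $w\ge3$ | 3.193 | 0.05 | 9.12 | 2.7 | 0.0194 | 0.0273 | 0.571 | 0.15 | 0.05 |

In each row $f_1^2<4f_0B$, so expression (9) is positive. This contradicts Lemma 2. No ground state has $\beta=\mu$ when $w\ge2$.

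Along ground states, $\beta$ increases from $\lambda_w<4$. It is unbounded, since comparison with a single guide gives $\beta\ge P/2$. Let $P_c$ be the supremum of the powers at which some ground state has $\beta<\mu$. Limits from below and from above give ground states $u_\pm$ of power $P_c$, with $\beta_-<\mu<\beta_+$.

Let $e_c$ be their energy and put $\eta=2(\mu P_c+e_c)$. By Eq. (3), $N(u_-)<\eta<N(u_+)$, and no ground state of power $P_c$ has $N=\eta$. The ground states at $P_c$ thus split into two separated families, each of which is stable.

We claim that there are $\delta>0$ and $e'>e_c/P_c$ such that $H/P\ge e'$ whenever $N=\eta$ and $P\le P_c+\delta$. Otherwise there would be states with $N=\eta$, powers tending to some $p\in(0,P_c]$, and $\limsup H/P\le e_c/P_c$. Rescaling them to power $P_c$ lowers $H/P$ by $(P_c-p)\eta/(2p^2)+o(1)$, which forces $p=P_c$. They would then converge, up to translations and a subsequence, to a ground state with $N=\eta$. This proves the claim.

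For $P$ slightly above $P_c$, a multiple of $u_-$ has $N<\eta$ and $H/P\le e_c/P_c$. Lemma 1 therefore gives a stable family with $N<\eta$. The ground states at that power have $N>\eta$ and no greater energy. By Eq. (3), they have a larger propagation constant.

Finally, let $S(\beta)=\inf_vS_\beta(v)$ for $\beta>\lambda_w$. The splitting argument of Lemma 1 shows that the infimum is attained, by a fundamental mode $U_\beta$. The function $\sqrt S$ is an infimum of affine functions, hence concave, and $S'=2P(U_\beta)$ wherever $S$ is differentiable. By the comparison in Eq. (4), $S(\beta)\ge2(e_c+\beta P_c)$, with equality at $\beta_\pm$.

If $P(U_\beta)$ were nondecreasing on $[\beta_-,\beta_+]$, then $S$ would be convex there and would coincide with this line. The mode $U_\mu$ would be a ground state, which is impossible. Nor can $P(U_\beta)$ be nonincreasing for all $\beta$, since Eq. (2) gives $P\ge\beta-4$. This completes the proof of Theorem 1. ∎

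*Arbitrary lattices*: Let $\phi>0$ be the periodic eigenvector of the infinite array with eigenvalue $\lambda$, normalized by $\sum_{\rm cell}\phi_n^2=1$. With $J_{nm}=V_{nm}\phi_n\phi_m$,

$$D(u)=\sum_{\rm bonds}J_{nm}\,|u_n/\phi_n-u_m/\phi_m|^2. \tag{10}$$

Choose harmonic coordinates [13]. These are points $X_n\in\mathbb R^2$ with $X_{n+\ell}=X_n+\ell$ and $\sum_mJ_{nm}(X_m-X_n)=0$. They exist because the linear system on one cell has a source of zero sum.

Write $\xi=X_m-X_n$ for a bond, and define
$$M=\sum_{\text{bonds per cell}}J\,\xi\xi^{T},\qquad g=\sum_{\rm cell}\gamma_n\phi_n^4.$$
The matrix $M$ is positive definite because the array is connected. Let $R$ be the Townes profile, the positive radial decaying solution of $\nabla^2R-R+R^3=0$, for which $\int R^2\approx11.70$. We set

$$P_T=\frac{\sqrt{\det M}}{g}\int R^2. \tag{11}$$

For the kagome lattice the prefactor is $\sqrt3/2$. After a linear change of variables, Weinstein's sharp inequality [14] reads

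$$g\int|F|^4\le\frac2{P_T}\int|F|^2\int\nabla\bar F\cdot M\nabla F, \tag{12}$$

with equality for $F(x)=R(M^{-1/2}x)$. The broad modes will be lattice counterparts of the boundary-stabilized states of Ref. [15].

We first show that for each $P'<P_T$ there is a constant $C$ such that every $u$ satisfies

$$N\le\Big(\frac{2P}{P'}+C\sqrt N\Big)D. \tag{13}$$

Take the Bloch transform with phases $e^{-ik\cdot X_n}$, and let $L(k)$ be the matrix representing $D$. By Eq. (10) and connectedness, $L(k)$ is positive definite on $[-\pi,\pi]^2$ except at $k=0$, where its kernel is spanned by $\phi$. Moreover,
$$\langle\phi,L(k)\phi\rangle=k\cdot Mk+O(|k|^4),\qquad L(k)\phi=O(|k|^2),$$
the second estimate by harmonicity.

For $|k|\le\kappa$, with $\kappa$ small, write $\hat u=f\phi+\hat\rho$ with $\hat\rho\perp\phi$. Absorbing the cross term gives
$$\langle\hat u,L\hat u\rangle\ge(1-C\kappa^2)(k\cdot Mk)|f|^2+c|\hat\rho|^2.$$
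For $|k|>\kappa$, put $f=0$ and $\hat\rho=\hat u$. There $L(k)$ is uniformly positive. If $F$ is the inverse Fourier transform of $f$, then $u_n=\phi_nF(X_n)+\rho_n$, with

$$\int|F|^2\le P,\qquad\int\nabla\bar F\cdot M\nabla F\le(1+C\kappa^2)D,\qquad\sum|\rho_n|^2\le C_\kappa D.$$

For $4\kappa<2\pi$, Poisson summation gives the exact identity $\sum\gamma_n\phi_n^4|F(X_n)|^4=g\int|F|^4$. For $0<\vartheta<1$, distinguishing whether $|\rho_n|\le\vartheta|u_n|$ gives
$$|u_n|^4\le(1-\vartheta)^{-4}|\phi_nF(X_n)|^4+\vartheta^{-2}|u_n|^2|\rho_n|^2.$$
Multiply by $\gamma_n$, sum, and use Eq. (12) together with $\max|u_n|^2\le C\sqrt N$. Choosing $\kappa$ and $\vartheta$ small proves Eq. (13). Since $\sqrt N\le CP$, it also follows that $P_*>0$.

Next take $u_n=\phi_nF(\varepsilon X_n)$, where $F$ is the optimizer of Eq. (12). This is a Schwartz function, so lattice sums equal their integrals up to errors smaller than every power of $\varepsilon$. To that accuracy, $P=\varepsilon^{-2}\int F^2$ and $N=\varepsilon^{-2}g\int F^4$. Plancherel's identity gives

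$$\begin{aligned}
D&=\varepsilon^{-2}\sum J\int|F(x+\varepsilon\xi)-F(x)|^2\,dx+O(\varepsilon^4)\\
&=\int\nabla F\cdot M\nabla F-\frac{\varepsilon^2}{12}\sum J\int|(\xi\cdot\nabla)^2F|^2+O(\varepsilon^4),
\end{aligned}$$

with the sums running over the bonds of one cell. The correction is strictly negative. Hence $2PD/N<P_T$ for small $\varepsilon$, and $P_*<P_T$.

We also need the infimum $P_*$ to be attained. Put
$$\mathcal H=H+\lambda P=D-\tfrac12N,$$
and normalize a minimizing sequence for $2PD/N$ to power $P_*$. Then $\mathcal H\to0$. Equation (13), with $P'>P_*$, keeps $N$ away from zero. After translations there is therefore a weak limit $U\ne0$.

The functional $\mathcal H$ is nonnegative for powers up to $P_*$, and positive for nonzero powers below $P_*$. Brezis–Lieb splitting thus forces $\mathcal H(U)=0$ and $P(U)=P_*$. We may take $U\ge0$. It solves Eq. (2) with $\beta-\lambda=N(U)/(2P_*)>0$. It decays exponentially, by comparison with a multiple of $\phi_ne^{-\alpha|X_n|}$ for small $\alpha>0$.

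Now fix $P_1\in(P_*,P_T)$. By Eq. (13), there are $\eta,c>0$ such that

$$\mathcal H\ge cD\ge\tfrac12cN\qquad\text{whenever }P\le P_1,\ N\le\eta. \tag{14}$$

On the set $N=\eta$, $P\le P_1$, the ratio $\mathcal H/P$ is thus bounded below independently of $w$. On the other hand, multiply $\phi$ by a smooth bump of diameter comparable to $w$ inside the ribbon. At each power $P\le P_1$, this state has $N=O(w^{-2})$ and $\mathcal H\le CPw^{-2}$.

For large $w$, Lemma 1 applies and gives a stable family. By Eq. (14), its members have $D,N\le CPw^{-2}$. Since $(\beta-\lambda)P=N-D$, this proves Theorem 2(i).

A ground state with $P\le P_1$ either belongs to this family or has $N>\eta$. In the second case,
$$(\beta-\lambda)P=\tfrac12N-\mathcal H\ge\tfrac12\eta-Cw^{-2},$$
so it is narrow. If in addition $P\le P_*$, the definition of $P_*$ gives
$$\tfrac12\eta\,(P_*/P-1)\le\mathcal H\le CPw^{-2}.$$
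All ground states with $P<P_*-Cw^{-2}$ are therefore broad.

Let $P_c$ be the supremum of the powers $P\le P_1$ that have a broad ground state. Then $P_c\ge P_*-Cw^{-2}$, and by compactness there is a broad ground state at $P_c$. Each guide is joined to its translate by $(0,1)$ through a path of bounded length, and $O(w)$ such steps leave the ribbon. Equation (10) therefore gives the Poincaré inequality $D\ge cPw^{-2}$. By Eq. (14), the broad ground state at $P_c$ has $\mathcal H\ge cw^{-2}$.

Compare it with $U$, centered in the ribbon, truncated and normalized to power $P_c$. Since $\mathcal H(xU)=x^2(1-x^2)D(U)$ and the truncation error is exponentially small,
$$cw^{-2}\le C\max(P_*-P_c,0)+Ce^{-cw}.$$
For large $w$, this gives $P_*-P_c\ge cw^{-2}$ with a smaller constant $c$.

Monotonicity of $N$ along ground states shows that all of them are broad below $P_c$. The limit $P\downarrow P_c$ gives a narrow one at $P_c$. For finite samples compactness is automatic, and the estimates are unchanged. This completes the proof of Theorem 2. ∎

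The limit $P_T$ cannot be raised for this broad family. Fix any $P\ge P_T$ and $\eta>0$. For small $\varepsilon$, the truncated state $\phi_nF(\varepsilon X_n)$, normalized to power $P$, has $N<\eta$ and $\mathcal H<0$, and it fits inside every wide ribbon. Since $\mathcal H\ge-N/2$, states with $N\to0$ can no longer minimize the energy under the constraint $N\le\eta$.

In summary, every kagome ribbon has solitons down to zero power, and all those of width $w\ge2$ are bistable. The two-dimensional curves reported in Ref. [6] for $w=2$ and $w\ge4$ therefore lack the low-power family. The same bistability occurs in wide ribbons and large finite samples of every periodic array of the form (1), with a switching power that reaches the planar threshold at the rate $w^{-2}$. We have not proved uniqueness within the two families, and the minimal width in Theorem 2 is not explicit. We have also not decided the kagome case $w=1$. The numerical curve of Ref. [6] is of one-dimensional type there, which suggests that the range $w\ge2$ is optimal.

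---

[1] I. Syozi, Prog. Theor. Phys. **6**, 306 (1951).

[2] K. J. H. Law, A. Saxena, P. G. Kevrekidis, and A. R. Bishop, Phys. Rev. A **79**, 053818 (2009); R. A. Vicencio and M. Johansson, Phys. Rev. A **87**, 061803(R) (2013).

[3] S. Flach, K. Kladko, and R. S. MacKay, Phys. Rev. Lett. **78**, 1207 (1997).

[4] M. I. Weinstein, Nonlinearity **12**, 673 (1999).

[5] M. I. Molina and Y. S. Kivshar, Opt. Lett. **35**, 2895 (2010).

[6] M. I. Molina, *Localized modes in nonlinear photonic kagome nanoribbons*, arXiv:1208.3793.

[7] S. Dovetta, *Non-uniqueness of normalized ground states for nonlinear Schrödinger equations on metric graphs*, arXiv:2409.04098.

[8] Z. He and C. Ji, *Singular limit of lattice graphs and its application to critical Lane–Emden equations on lattice graphs*, arXiv:2606.03150.

[9] P. G. Kevrekidis and S. Yang, *Fundamental site-centered DNLS states in two- and three-dimensional lattices: a comparative study*, arXiv:2612.18816.

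[10] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[11] H. Brezis and E. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[12] S. Dovetta, E. Serra, and P. Tilli, Math. Ann. **385**, 1545 (2023).

[13] M. Kotani and T. Sunada, Trans. Amer. Math. Soc. **353**, 1 (2001).

[14] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983). For the band-edge reduction in periodic media, see B. Ilan and M. I. Weinstein, Multiscale Model. Simul. **8**, 1055 (2010).

[15] G. Fibich and F. Merle, Physica D **155**, 132 (2001).
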